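\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{WHEN THE CERTAINTIES OF THE ABL RULE\\ CAN BE TRUE VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Between a preselection and a postselection, the
Aharonov-Bergmann-Lebowitz rule gives probability zero or one to many
propositions. Those of a single consistent family of histories can be
regarded as having true values even if nothing is measured. I determine
exactly when all of them can be so regarded at once, that is, when the
selection admits no logical pre- and postselection paradox. The
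criterion covers pure, degenerate and mixed selections in any separable
Hilbert space. For distinct nonorthogonal pure states, true values exist
always in dimension two, exactly when the transition probability exceeds
$1/9$ in dimension three, and never in higher dimensions. In finite
dimension four or more, whenever there is a paradox, every quantum
proposition can be built from the certain ones by negation and
conjunction of compatible propositions. I also find all
finite-dimensional selections for which the certain propositions obey
the product rule.
\end{abstract}

\section{Introduction}

The Aharonov-Bergmann-Lebowitz (ABL) rule~\cite{abl} gives the
probabilities of results of a measurement made at time $t$ on a system
selected both before and after $t$. Whether it says anything about a
system left unmeasured at $t$ has long been
disputed~\cite{albert,sharp,cohen,vaidman99,kastner}.

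Marchildon~\cite{marchildon} proposed to put the question in terms of
true values. He concluded that the rule fails in general as a statement
about such values, but can be maintained within one consistent family of
histories. In particular, the preselected observable $A$ may be given a
true value at $t$, and so may the postselected observable $B$. He left
open whether an interpretation can give true values to both, for
arbitrary $A$ and $B$.

I take up this question in the following form. Suppose that everything
the preselection makes certain is true at $t$, that the same holds for
the postselection, and that truth values of compatible propositions
combine by ordinary logic. For which selections is this free of
contradiction? As we shall see, a contradiction is the same thing as a
\emph{logical pre- and postselection paradox} in the sense of Leifer and
Spekkens~\cite{ls} and Pusey and Leifer~\cite{pl}. Many examples of such
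paradoxes are known, along with some necessary conditions. The purpose
of this paper is to give a condition that is necessary and sufficient.

I begin with the propositions to which the ABL rule gives probability
zero or one. I then define true values, compare with earlier work and
state the criterion. Its two halves are proved in turn. Finally I
determine when the ABL rule also gives the right values to compound
propositions, and return to consistent families and to the argument of
Sharp and Shanks.

\section{Certainties of the ABL rule}\label{s:abl}

Let $\cH$ be a separable complex Hilbert space of dimension $d$, with
$2\le d\le\infty$. I work in the Heisenberg picture. Subspaces are
closed, and are often identified with their orthogonal projectors. The
projector on $M$ is also written $P_M$, the projector on a vector $x$ is
$P_x$, and the ray of $x$ is $[x]$.

The system is prepared with density operator $\rho$ and postselected on
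an outcome represented by an operator $G$, with $0\le G\le I$. Let $E$
and $F$ project on the supports of $\rho$ and $G$. For selection by
eigenvalues of $A$ and $B$, with no further information, $E$ and $F$ are
the corresponding eigenprojectors. If a projector $X$ is measured at $t$
according to the L\"uders rule, the ABL probability of a positive result
is
\begin{equation}
P(X|\rho,G)=\frac{\Tr(GX\rho X)}
{\Tr(GX\rho X)+\Tr\big(G(I-X)\rho(I-X)\big)} .
\label{e:abl}
\end{equation}
The numerator is the squared Hilbert-Schmidt norm of
$G^{1/2}X\rho^{1/2}$. It vanishes if and only if
\begin{equation}
FXE=0 . \label{e:null}
\end{equation}
I assume that the postselection can succeed when nothing is measured at
$t$. This means that $FE\neq0$, and it ensures that the denominator
in~(\ref{e:abl}) is never zero.

Call $X$ \emph{null} if it satisfies~(\ref{e:null}), \emph{certain} if
$I-X$ is null, and \emph{decided} if it is either. These notions depend
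only on $E$ and $F$. Throughout the paper,
\begin{equation}
M=\ker E,\qquad N=\ker F,\qquad K=M\cap N,\qquad k=\dim K .
\end{equation}

Two known facts will be needed. Both hold in real as well as complex
spaces, and neither requires $FE\neq0$. The first is due to Leifer and
Spekkens~\cite{ls}.

\begin{lemma}\label{l:split}
A projector is null if and only if it is the orthogonal sum of a
subspace of $M$ and a subspace of $N$.
\end{lemma}

\begin{proof}
Such a sum clearly satisfies~(\ref{e:null}). Conversely, let $X$ be null
and let $Y$ project on the closure of $\ran(XE)$. Then $Y\le X$ and
$FY=0$. Moreover $(X-Y)E=(I-Y)XE=0$. Hence $Y\subset N$ and
$X-Y\subset M$.
\end{proof}

The second is the many-box example of Aharonov and Vaidman~\cite{av},
written here for a variable overlap.

\begin{lemma}\label{l:box}
Let $a$ and $b$ be unit vectors in a space of finite dimension $m\ge3$,
with $|\langle b|a\rangle|\le1-2/m$. For $E=P_a$ and $F=P_b$ there are
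commuting null projectors whose ranges span the space.
\end{lemma}

\begin{proof}
Adjust phases so that $\langle b|a\rangle=\cos\theta$, with
$0\le\theta\le\pi/2$. Put
\begin{equation}
\chi=\arccos\Big(-\frac{m\cos\theta}{m-2}\Big),\qquad
\alpha=\frac{\chi+\theta}{2},\qquad \beta=\frac{\chi-\theta}{2} .
\label{e:angles}
\end{equation}
Since $\alpha-\beta=\theta$, there is an orthonormal basis
$u_0,\dots,u_{m-1}$ in which
\begin{equation}
a=u_0\cos\alpha+\bar u\sin\alpha,\qquad
b=u_0\cos\beta+\bar u\sin\beta ,
\end{equation}
where $\bar u=(u_1+\dots+u_{m-1})/\sqrt{m-1}$. For each $j\ge1$,
\begin{equation}
\langle b|(P_{u_0}+P_{u_j})|a\rangle
=\cos\alpha\cos\beta+\frac{\sin\alpha\sin\beta}{m-1}
=\frac{m\cos\theta+(m-2)\cos\chi}{2(m-1)}=0 .
\label{e:box}
\end{equation}
The projectors $P_{u_0}+P_{u_j}$ therefore have the required properties.
\end{proof}

\section{True values and logical paradoxes}\label{s:true}

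A \emph{partial Boolean algebra} of projectors~\cite{ks} is a nonempty
set that contains $I-X$ along with $X$, and contains $XY$ along with any
two commuting members $X$ and $Y$. An assignment of \emph{true values}
is a map $v$ from such a set to $\{0,1\}$ with
\begin{equation}
v(I-X)=1-v(X),\qquad v(XY)=v(X)v(Y)\quad\mbox{if }XY=YX .
\label{e:val}
\end{equation}
More generally, a \emph{probability assignment} is a map $p$ into
$[0,1]$ with $p(0)=0$, $p(I)=1$ and
\begin{equation}
p(X+Y-XY)=p(X)+p(Y)-p(XY)\quad\mbox{if }XY=YX .
\end{equation}

Following~\cite{ls,pl}, a finite set of decided projectors forms a
\emph{logical paradox} if their ABL probabilities cannot be extended to
a probability assignment on the partial Boolean algebra they generate.
I call the selection $(E,F)$ \emph{paradoxical} if such a set exists.

Let us say that a set of projectors is \emph{stable} if, along with any
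two commuting members $X$ and $Y$, it contains
\begin{equation}
XY,\qquad X-XY,\qquad X+Y-XY . \label{e:ops}
\end{equation}
A stable set thus contains sums of orthogonal members and differences of
nested members. Let $\cR$ be the smallest stable set containing all
subspaces of $M$ and all subspaces of $N$. By Lemma~\ref{l:split}, it is
also the smallest stable set containing all null projectors. Put
\begin{equation}
\cD=\cR\cup\{I-X : X\in\cR\} .
\end{equation}

\begin{lemma}\label{l:ring}
The set $\cD$ is the partial Boolean algebra generated by the decided
projectors. If $I\in\cR$, the selection is paradoxical. If $I\notin\cR$,
the ABL probabilities of the decided projectors extend to exactly one
probability assignment on $\cD$, and it is an assignment of true values.
\end{lemma}

\begin{proof}
For commuting $X,Y\in\cR$, the products $XY$ and $X(I-Y)$ lie in $\cR$,
while $(I-X)(I-Y)$ is the complement of a member of $\cR$. Hence $\cD$
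is a partial Boolean algebra. Every partial Boolean algebra is stable,
so $\cD$ is the smallest one containing the null projectors.

A probability assignment is nonnegative and additive on orthogonal
projectors. If it vanishes on commuting $X$ and $Y$, it therefore
vanishes on all three projectors~(\ref{e:ops}). Each member of $\cR$ is
obtained from finitely many null projectors by finitely many of these
operations. If $I$ is so obtained, the null projectors involved force
$p(I)=0$ and form a logical paradox.

If $I\notin\cR$, then $X$ and $I-X$ never both lie in $\cR$. Define $v$
to be $0$ on $\cR$ and $1$ on the rest of $\cD$. The first paragraph of
the proof shows that $v$ obeys~(\ref{e:val}), and the second shows that
no other extension is possible.
\end{proof}

The subspaces of $M$ are the propositions excluded by the preselection
alone, and those of $N$ are excluded by the postselection alone. The
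question asked in the Introduction is thus whether $I\notin\cR$, and by
Lemma~\ref{l:ring} this is the question whether the selection is free of
logical paradoxes.

Paradoxical selections are provided by the box examples~\cite{av}, the
failure of the product rule~\cite{vaidman93} and the quantum pigeonhole
effect~\cite{pigeon}. In the language of histories they appear as
contrary inferences~\cite{kent} and zero covers~\cite{wallden}. On the
side of necessary conditions, Pusey and Leifer~\cite{pl} showed that a
paradox with pure states requires nonorthogonal states and an anomalous
weak value. Kanjilal, Wagner and Galv\~ao~\cite{kwg} recently treated
mixed states in the box and pigeonhole arrangements, and showed that
both states must have coherence in the measured basis. To my knowledge
no general criterion has been proved, even for pure states.

A related line of work should be distinguished from ours. Abbott, Calude
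and Svozil~\cite{acs} showed that for $d\ge3$, two distinct
nonorthogonal rays cannot both be true under the Kochen-Specker rules
(see also~\cite{gadget}). Those rules let one bring in, and declare
false, any ray orthogonal to a ray already found to be true. Such rays
need not belong to $\cD$, so the argument does not produce a logical
paradox. Indeed, for $d=3$ and large overlap we shall find that there is
none.

Here is the criterion.

\begin{theorem}\label{t:main}
A selection with $FE\ne0$ is paradoxical if and only if the following
three conditions all hold:
\begin{enumerate}
\item[(i)] $\|FE\|<1$;
\item[(ii)] $k\ge1$, and $k=\infty$ if $FE$ has infinite rank;
\item[(iii)] if $d=3$, then $\|FE\|\le1/3$.
\end{enumerate}
\end{theorem}

In finite dimension, (i) says that the supports of $\rho$ and $G$ have
no ray in common, or equivalently that $M+N=\cH$. Condition (ii) says
that the two supports do not span $\cH$. Together they give
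\begin{equation}
\dim M+\dim N=d+k\ge d+1 . \label{e:dim}
\end{equation}
Since $M$ and $N$ are proper subspaces, this is impossible for $d=2$,
and for $d=3$ it forces $E$ and $F$ to have rank one. In higher
dimensions the two conditions have a much stronger consequence than the
existence of a paradox.

\begin{theorem}\label{t:all}
If $4\le d<\infty$, $FE\ne0$ and conditions (i) and (ii) hold, then
$\cR$ contains every projector on $\cH$.
\end{theorem}

\section{When are true values possible?}\label{s:nec}

In this section I assume that $I\in\cR$ and derive the three conditions.
By Lemma~\ref{l:ring}, true values then exist whenever one of them
fails.

\medskip
\noindent\emph{Condition (i).}
The projectors whose range lies in the algebraic sum $M+N$ form a stable
set, since $X+Y-XY=X+Y(I-X)$. Hence $I\in\cR$ implies $M+N=\cH$. The
addition map from the external direct sum of $M$ and $N$ to $\cH$ is
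then onto. By the open mapping theorem, its adjoint
$z\mapsto(P_Mz,P_Nz)$ is bounded below. That is, $E+F\le(2-\delta)I$ for
some $\delta>0$.

Take unit vectors $x\in\ran E$ and $y\in\ran F$ with
$s=\langle y|x\rangle\ge0$. For $z=x+y$ we have $\|z\|^2=2(1+s)$ and
\begin{equation}
\langle z|(E+F)|z\rangle\ge|\langle x|z\rangle|^2+|\langle y|z\rangle|^2
=2(1+s)^2 .
\end{equation}
Thus $s\le1-\delta$. The supremum of $s$ is $\|FE\|$, so (i) holds.

\medskip
\noindent\emph{Condition (ii).}
There is nothing to prove if $k=\infty$, so let $k$ be finite. As
$M+N=\cH$, the closed subspaces $M$ and $N\ominus K$ are complementary.
Let $T$ be the bounded idempotent with range $M$ and kernel
$N\ominus K$. It satisfies
\begin{equation}
TP_M=P_M,\qquad P_MT=T,\qquad TP_N=P_K,\qquad F(I-T)=0 .
\label{e:T}
\end{equation}
Let $\equiv$ mean equality if $k=0$, and equality up to an operator of
finite rank if $k\ge1$. In both cases $\equiv$ is preserved by sums,
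products and adjoints, and $P_K\equiv0$. Consider the set of projectors
\begin{equation}
\cS=\{X : TX\equiv XT^\dagger\} ,
\end{equation}
for which $TX$ is self-adjoint in the sense of $\equiv$. If
$X\subset M$, then $TX=X$. If $X\subset N$, then $TX=P_KX\equiv0$. Hence
$\cS$ contains all subspaces of $M$ and of $N$.

The set $\cS$ is stable. Indeed, for $X\in\cS$ we have
$XTX\equiv XT^\dagger\equiv TX$, so $XTX$ is also self-adjoint in the
sense of $\equiv$. For commuting $X,Y\in\cS$,
\begin{equation}
TXY\equiv XTXY=X(TY)X\equiv X(YTY)X=Y(XTX)Y .
\end{equation}
The right-hand side is self-adjoint in the same sense, so $XY\in\cS$.
The other two projectors in~(\ref{e:ops}) follow, because the condition
defining $\cS$ is linear in $X$.

We conclude that $\cR\subset\cS$, and $I\in\cR$ gives
$T\equiv T^\dagger$. Using~(\ref{e:T}),
\begin{equation}
T\equiv T^\dagger=T^\dagger P_M\equiv TP_M=I-E ,
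\qquad\mbox{whence}\qquad FE\equiv F(I-T)=0 .
\end{equation}
If $k=0$ this contradicts $FE\ne0$. If $1\le k<\infty$ it says that $FE$
has finite rank. This proves (ii).

For later use, note what happens when $M+N=\cH$ and $k=0$. The inclusion
$\cR\subset\cS$ used nothing more, and each $X\in\cS$ satisfies
\begin{equation}
FXE=FTXE=FX(ET)^\dagger=0 . \label{e:k0}
\end{equation}
In that case, therefore, the null projectors already form a stable set.

\medskip
\noindent\emph{Condition (iii).}
Let $d=3$. By~(\ref{e:dim}), $E=P_a$ and $F=P_b$. Write
$s=\langle b|a\rangle$, so that $|s|=\|FE\|$. Let $X$ and $Y$ be
commuting null projectors and put $z=\langle b|XY|a\rangle$. The four
mutually orthogonal projectors
\begin{equation}
Q_1=XY,\quad Q_2=X-XY,\quad Q_3=Y-XY,\quad Q_4=(I-X)(I-Y)
\end{equation}
have matrix elements $\langle b|Q_j|a\rangle$ equal to $z$, $-z$, $-z$
and $s+z$. In three dimensions one of the $Q_j$ is zero. Hence $z=0$ or
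$z=-s$. In the latter case the Schwarz inequality gives
\begin{equation}
3|s|=\sum_j|\langle b|Q_j|a\rangle|\le\sum_j\|Q_jb\|\,\|Q_ja\|\le1 .
\label{e:schwarz}
\end{equation}
So if $|s|>1/3$, then $z=0$ and all three projectors~(\ref{e:ops}) are
null. The null projectors then form a stable set, which does not contain
$I$. This proves (iii).\footnote{The number $1/3$ is familiar as the
largest overlap allowed in the eight-ray configuration of Kochen and
Specker~\cite{ks} and Clifton~\cite{clifton}, which underlies the
three-box example~\cite{ls}. The argument above excludes every other
logical paradox as well.}

\section{When are they impossible?}\label{s:suf}

For $d=3$, sufficiency of the conditions follows from~(\ref{e:dim}) and
Lemma~\ref{l:box}. The difficulty lies in higher finite dimensions,
where the overlap may exceed $1-2/d$ and $k$ may be as small as one. It
is overcome by a construction in four dimensions.

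Call a finite-dimensional subspace \emph{full} if all its rays belong to
$\cR$. All its subspaces then belong to $\cR$, being orthogonal sums of
rays.

\begin{lemma}\label{l:four}
Let $a,e,f,w$ be orthonormal vectors, and let
$n=w\cos\phi+a\sin\phi$ with $0<\phi<\pi/2$. If
$W=\operatorname{span}(e,f,w)$ and $L=\operatorname{span}(e,n)$ are
full, then so is $\operatorname{span}(a,e,f,w)$.
\end{lemma}

\begin{proof}
In the first three steps I work in the real span of $a,e,f,w$,
identifying each real subspace with its complexification. The plan is to
find in $\cR$ a surface of rays, then an open set of rays, then all real
rays. The fourth step restores complex phases.

Any subspace $X$ not contained in $W$ is the orthogonal sum of $X\cap W$
and the ray $[Xa]$. As $X\cap W\in\cR$, it follows that
\begin{equation}
X\in\cR\quad\Longleftrightarrow\quad[Xa]\in\cR
\qquad\qquad(X\not\subset W). \label{e:rule}
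\end{equation}
Let $b=a\cos\phi-w\sin\phi$ and $\tau=\tan\phi$. Use coordinates
$(x_1,x_2,x_3,x_4)$ in the orthonormal basis $(e,n,f,b)$, so that
$a=(0,\tau,0,1)\cos\phi$. Define the cubic form
\begin{equation}
\Gamma(x)=\tau x_2(x_3^2+x_4^2)-x_4(x_1^2+x_2^2) .
\end{equation}

\medskip
\noindent\emph{Step 1. The ray $[x]$ is in $\cR$ whenever}
\begin{equation}
\Gamma(x)=0,\qquad x_1x_3\ne0,\qquad 8x_4^2<\tau^2x_3^2 .
\label{e:surface}
\end{equation}
Write $x=x'+x''$ with $x'\in L$ and $x''\perp L$. Both parts are
nonzero. Let $g=x''/\|x''\|$ and $V=L\oplus[g]$. Within the
three-dimensional space $V$, the planes $L$ and $V\cap W$ have normals
$g$ and $\tau n+g_4g$. The overlap of the unit normals has modulus
$|g_4|/(\tau^2+g_4^2)^{1/2}$. This is less than $1/3$, because
$8g_4^2\le8x_4^2/x_3^2<\tau^2$.

Apply Lemmas~\ref{l:box} and~\ref{l:split} inside $V$ to these two
normals. They show that $V$ is spanned by two commuting subspaces, each
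the orthogonal sum of a subspace of $L$ and a subspace of $V\cap W$.
Hence $V\in\cR$.

Now let $\ell$ be a nonzero vector of $L$ orthogonal to $x'$, and put
\begin{equation}
u=\|x''\|^2x'-\|x'\|^2x'' .
\end{equation}
The vectors $x,\ell,u$ form an orthogonal basis of $V$, and
$a\cdot u=\Gamma(x)\cos\phi=0$. Thus $u\in W$, and
$[x]=V\ominus([\ell]\oplus[u])$ belongs to $\cR$.

\medskip
\noindent\emph{Step 2. The set $\cR$ contains a nonempty open set of
real rays.}
Choose small positive numbers $\mu$ and $\nu$ with
\begin{equation}
\frac{\mu}{1+\mu^2}=\frac{\tau\nu}{1+\nu^2},\qquad 8\mu^2<\tau^2 ,
\end{equation}
and set $\xi=(1,\nu,1,\mu)$ and $\eta=(1,0,-1,0)$. Both vectors
satisfy~(\ref{e:surface}), and so do all zeros of $\Gamma$ near them. We
have $\xi\cdot\eta=0$, $a\cdot\eta=0$ and $a\cdot\xi>0$. Differentiation
gives
\begin{equation}
\nabla\Gamma(\eta)=(0,\tau,0,-1),\qquad
\eta\cdot\nabla\Gamma(\xi)=-2(\mu+\tau\nu)\ne0 .
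\label{e:grad}
\end{equation}
By the second relation, the zeros of $\Gamma$ near $\xi$ form a smooth
hypersurface $\Sigma$ of $\mathbb{R}^4$, and $\eta$ is not tangent to
$\Sigma$ at $\xi$.

For $x$ near $\xi$ and a small real number $h$, consider the following
equations for $y$:
\begin{equation}
\Gamma(y)=0,\qquad a\cdot y=h,\qquad x\cdot y=0,\qquad y\cdot y=2 .
\end{equation}
At $(x,h)=(\xi,0)$ they are solved by $y=\eta$. Their gradients with
respect to $y$ are then $(0,\tau,0,-1)$, $a$, $\xi$ and $2\eta$. The
first two span the plane of the second and fourth coordinates. Modulo
that plane the last two are $(1,1)$ and $(2,-2)$. The four gradients are
thus independent, and the implicit function theorem gives a smooth
solution $y(x,h)$ with $y(\xi,0)=\eta$.

Take $x\in\Sigma$ and $y=y(x,h)$. By Step~1 the plane $X=[x]\oplus[y]$
belongs to $\cR$. By~(\ref{e:rule}), so does the ray of
$Xa=(a\cdot x)x/\|x\|^2+hy/2$. This is the ray of
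\begin{equation}
\Phi(x,h)=x+\frac{h\|x\|^2}{2\,a\cdot x}\,y(x,h) .
\end{equation}
Now $\Phi(x,0)=x$, while $\partial\Phi/\partial h$ at $(\xi,0)$ is a
nonzero multiple of $\eta$. Since $\eta$ is not tangent to $\Sigma$, the
map $\Phi$, defined near $(\xi,0)$ in $\Sigma\times\mathbb{R}$, has an
invertible derivative at that point. Its image therefore contains a
neighborhood of $\xi$ in $\mathbb{R}^4$.

\medskip
\noindent\emph{Step 3. The set $\cR$ contains every real ray.}
Let $\mathcal{O}$ be the interior, in real projective space, of the set
of real rays belonging to $\cR$. I claim that
\begin{equation}
[x]\in\mathcal{O},\quad x\notin W,\quad 0\ne q\in W,\quad q\perp x
\qquad\Longrightarrow\qquad[q]\in\mathcal{O} .
\label{e:spread}
\end{equation}
For $q'$ near $q$, let $X$ be the span of $x$ and $q'$, and let $x'$ be
the component of $x$ orthogonal to $q'$. As $q'\to q$, we have $x'\to x$
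and $Xa\to(a\cdot x)x/\|x\|^2\ne0$. So for all $q'$ close enough to $q$,
both $[x']$ and $[Xa]$ lie in $\mathcal{O}$. Then $X\in\cR$
by~(\ref{e:rule}), and $[q']=X\ominus[x']\in\cR$. This
proves~(\ref{e:spread}).

By Step~2, $\mathcal{O}$ contains a ray outside $W$, and
by~(\ref{e:spread}) it then contains a ray of $W$. Whenever it contains
a ray $[q]$ of $W$, it contains $[q+\delta a]$ for small $\delta\ne0$.
By~(\ref{e:spread}) again, it contains all rays of $W$ orthogonal to
$q$. Since $\dim W=3$, any two rays of $W$ are orthogonal to a common
third one. Hence $\mathcal{O}$ contains all rays of $W$.

By compactness there is an $\epsilon>0$ such that $[x]\in\cR$ for every
unit vector with $(a\cdot x)^2\le\epsilon$. Suppose now that $x$ is a
unit vector with $(a\cdot x)^2\le2\epsilon$. Choose a unit vector
$u\in W$ orthogonal to $x$. The orthonormal vectors
$x_\pm=(x\pm u)/\sqrt2$ satisfy $(a\cdot x_\pm)^2\le\epsilon$, so that
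\begin{equation}
[x]=([x_+]\oplus[x_-])\ominus[u]\in\cR .
\end{equation}
Thus $\epsilon$ can be doubled. After finitely many doublings, all real
rays are reached.

\medskip
\noindent\emph{Step 4. The set $\cR$ contains every complex ray.}
The hypotheses are unchanged if $e$ and $f$ are multiplied by arbitrary
phases. Any ray of the complex space $W'=\operatorname{span}(a,e,f)$ is
real for a suitable choice of these phases. Hence $W'$ is full.

Given any ray of the four-dimensional complex space, choose the phases
of $e$, $f$ and $w$ so that it is real. Whatever these phases are, $W$
is full, and so is the plane
$\operatorname{span}(e,(f+a)/\sqrt2)\subset W'$. Steps~1 to~3 therefore
apply with $f$ and $w$ interchanged and $\phi=\pi/4$. They show that the
given ray is in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By~(\ref{e:dim}), one of $M$ and $N$ has dimension at least three. Since
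they enter the definition of $\cR$ symmetrically, we may suppose it is
$M$. As $M$ is full, it suffices to show that any full subspace $U$ with
$M\subset U\ne\cH$ is contained in a larger full subspace.

Let $N'=N\ominus K$, so that $M+N'=\cH$. Clearly $N'\not\subset U$. Nor
is $N'$ orthogonal to $U$. If it were, it would be orthogonal to $M$ and
hence equal to $\ran E$, giving $FE=0$. A vector space is not the union
of two proper subspaces, so $N'$ contains a unit vector $n$ lying in
neither $U$ nor $U^\perp$. Write
\begin{equation}
n=w\cos\phi+a\sin\phi,\qquad w\in U,\quad a\perp U,\quad 0<\phi<\pi/2 ,
\end{equation}
with $w$ and $a$ normalized. Take a unit vector $e\in K$. It is
orthogonal to $n$ and to $a$, hence also to $w$. The plane
$\operatorname{span}(e,n)$ lies in $N$ and is full.

Since $\dim U\ge3$, every vector of $U\oplus[a]$ lies in
$\operatorname{span}(a,e,f,w)$ for some unit vector $f\in U$ orthogonal
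to $e$ and $w$. By Lemma~\ref{l:four}, $U\oplus[a]$ is full.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Only sufficiency for $d=\infty$ remains. I use Halmos's theorem on two
subspaces~\cite{halmos}. It states that $\cH$ is the orthogonal sum of
$\ran E\cap\ran F$, $K$, $M\cap\ran F$, $N\cap\ran E$ and a subspace of
the form $\cH_0\oplus\cH_0$ on which
\begin{equation}
E=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
F=\begin{pmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\
\cos\Theta\sin\Theta&\sin^2\Theta\end{pmatrix}.
\label{e:halmos}
\end{equation}
Here $\Theta$ is self-adjoint with $0\le\Theta\le\pi/2$, and
$\cos\Theta$ and $\sin\Theta$ are injective. By (i) the first summand is
zero. Hence $\|FE\|=\|\cos\Theta\|$, and the rank of $FE$ is
$\dim\cH_0$.

Let $\cH'$ be the sum of $\cH_0\oplus\cH_0$ and of chosen subspaces of
$K$, $M\cap\ran F$ and $N\cap\ran E$. Any such $\cH'$ is invariant under
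$E$ and $F$, and its orthogonal complement is null by
Lemma~\ref{l:split}. It is therefore enough to find one that belongs to
$\cR$.

If $FE$ has finite rank, choose $\cH'$ of finite dimension at least four
and containing a nonzero vector of $K$. Theorem~\ref{t:all} applies to
the restrictions of $E$ and $F$, and gives $\cH'\in\cR$.

If $FE$ has infinite rank, then $k=\infty$. Choose $m$ with
$\|FE\|\le1-2/m$. Form $\cH'$ by adding to $\cH_0\oplus\cH_0$ a further
$m-2$ orthogonal copies of $\cH_0$ taken inside $K$. In the notation of
Lemma~\ref{l:box}, identify $\cH'$ with $\cH_0\otimes\mathbb{C}^m$ so
that the two original copies correspond to $u_0$ and $\bar u$. Define
commuting operators $\alpha$ and $\beta$ by substituting $\Theta$ for
$\theta$ in~(\ref{e:angles}). The unitary operator
\begin{equation}
\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha
\end{pmatrix}
\end{equation}
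on those two copies takes the columns $(I,0)$ and
$(\cos\Theta,\sin\Theta)$ to $(\cos\alpha,\sin\alpha)$ and
$(\cos\beta,\sin\beta)$. After this transformation,
$E=J_\alpha J_\alpha^\dagger$ and $F=J_\beta J_\beta^\dagger$ on $\cH'$,
where
\begin{equation}
J_\gamma\psi=(\cos\gamma)\psi\otimes u_0+(\sin\gamma)\psi\otimes\bar u
\qquad(\psi\in\cH_0,\ \gamma=\alpha,\beta).
\end{equation}
By the functional calculus, Eq.~(\ref{e:box}) becomes
$J_\beta^\dagger\,[I\otimes(P_{u_0}+P_{u_j})]\,J_\alpha=0$. We thus have
$m-1$ commuting null projectors whose ranges span $\cH'$. Hence
$\cH'\in\cR$.
\end{proof}

\section{What can be maintained at $t$?}\label{s:said}

When a selection is not paradoxical, every member of $\cD$ has a true
value, and the values of the decided projectors agree with the ABL rule.
One may demand more, namely agreement on all of $\cD$. This holds
exactly when every member of $\cR$ is null, that is, when the null
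projectors form a stable set.

For commuting null $X$ and $Y$, linearity of~(\ref{e:null}) shows that
the three projectors~(\ref{e:ops}) are all null as soon as one of them
is. The stronger demand is therefore the \emph{product rule}: the
product of two commuting certain projectors is certain.
Vaidman~\cite{vaidman93} showed that this rule can fail. We can now list
the cases where it holds.

\begin{theorem}\label{t:product}
Let $d<\infty$, $FE\ne0$ and $Z=\ran E\cap\ran F$. The product rule
holds if and only if at least one of the following is true:
\begin{enumerate}
\item[(a)] $E\le F$ or $F\le E$;
\item[(b)] $k=0$;
\item[(c)] $k=1$ and $EF=FE$;
\item[(d)] $d-\dim Z=3$ and $\|FE-P_Z\|>1/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH_1=Z^\perp=M+N$, $E_1=E-P_Z$ and $F_1=F-P_Z$. Within $\cH_1$,
the kernels of $E_1$ and $F_1$ are $M$ and $N$. By Lemma~\ref{l:split},
the pair $(E_1,F_1)$ on $\cH_1$ has the same null projectors as $(E,F)$.
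Furthermore $F_1E_1=FE-P_Z$, which vanishes if and only if $E$ and $F$
commute.

Suppose first that they do not commute, so that (a) and (c) fail. The
pair $(E_1,F_1)$ satisfies condition (i). If $k=0$, the null projectors
are stable by~(\ref{e:k0}). If $k\ge1$ and (d) holds, $E_1$ and $F_1$
have rank one, and stability was shown after~(\ref{e:schwarz}). In all
other cases Theorem~\ref{t:main} and Lemma~\ref{l:ring} give
$\cH_1\in\cR$. As $\cH_1$ is not null, the product rule fails.

Suppose next that $E$ and $F$ commute, so that (d) fails. In case (a)
the null projectors are just the subspaces of $\cH_1$, and they are
stable. Otherwise $E_1$ and $F_1$ are nonzero and orthogonal, and
$E_1+F_1+P_K$ is the identity on $\cH_1$. For null $X$ and $Y$ it
follows that
\begin{equation}
F_1XYE_1=F_1XP_KYE_1 . \label{e:insert}
\end{equation}
If $k=0$, this vanishes. If $K=[e]$, setting $Y=X$ shows that $F_1Xe=0$
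or $E_1Xe=0$. By~(\ref{e:insert}), the first alternative gives
$F_1XYE_1=0$ and the second gives $F_1YXE_1=0$. In either case $XY$ is
null when $X$ and $Y$ commute.

If $k\ge2$, take unit vectors $a\in\ran E_1$ and $b\in\ran F_1$, and add
two orthonormal vectors of $K$. Their span has an orthonormal basis
$u_1,\dots,u_4$ in which $a=\frac12(1,1,1,1)$ and
$b=\frac12(1,-1,-1,1)$. Then $P_{u_1}+P_{u_2}$ and $P_{u_1}+P_{u_3}$ are
null, but their product is not.
\end{proof}

Let us return to pure states $a$ and $b$ with $\langle b|a\rangle\ne0$,
the setting of~\cite{marchildon}. Call a family of histories
$(P_a,\{X_j\},P_b)$ consistent if\footnote{I require the off-diagonal
terms to vanish, and not only their real parts.}
\begin{equation}
\langle b|X_j|a\rangle\langle a|X_l|b\rangle=0\qquad(j\ne l).
\end{equation}
The amplitudes $\langle b|X_j|a\rangle$ add up to $\langle b|a\rangle$.
Consistency thus means that one $X_j$ is certain and the others are
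null. The decided projectors are then precisely those that occur in some
consistent family, and Theorems~\ref{t:main} and~\ref{t:product} give
the following.

\begin{corollary}
Let $a$ and $b$ be distinct nonorthogonal pure states. True values
agreeing with the ABL rule can be given simultaneously to the projectors
of all consistent families, and to the partial Boolean algebra they
generate, if and only if $d=2$, or $d=3$ and
$|\langle b|a\rangle|^2>1/9$. In every other case, finitely many
consistent families lead to a contradiction.
\end{corollary}

In the favorable cases there is no need to choose one family. Both $A$
and $B$ have true values, along with every other observable whose result
the ABL rule makes certain. The states of the three-box example have
transition probability $1/9$, exactly at the boundary.

These values are not open to the objection of Sharp and
Shanks~\cite{sharp}, that averaging over final outcomes fails to restore
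the Born probability. Let $\{G_l\}$ be the complete final measurement.
Suppose that $X$ is decided, with value $v_l$, for each outcome of
nonzero probability. With $F_l$ the support of $G_l$, this means that
$F_lXE=v_lF_lE$. For the remaining outcomes $\rho G_l=0$, and they
contribute nothing to either sum below. Hence
\begin{equation}
\sum_l\Tr(G_l\rho)\,v_l=\sum_l\Tr(G_lX\rho)=\Tr(X\rho),
\end{equation}
in keeping with Cohen's observation on consistent
families~\cite{cohen}.

In the unfavorable cases, the corollary goes beyond what commuting
measurements, such as those of the box and pigeonhole examples, can
achieve. To see this, suppose that commuting decided projectors form a
paradox in finite dimension $d\ge3$. Let $Q_j$ be the atoms, at most $d$
in number, of the Boolean algebra they generate. Each atom lies under a
null projector of that algebra, for otherwise declaring it true would
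give an assignment of true values. The numbers
$w_j=\operatorname{Re}(\langle b|Q_j|a\rangle/\langle b|a\rangle)$ add
up to one, and to zero over the atoms of a null projector. If $-\sigma$
is the sum of the negative $w_j$, it follows that every $w_j$ is at most
$\sigma$. In particular $\sigma>0$, so at most $d-1$ of them are
positive, and $1+\sigma\le(d-1)\sigma$. The inequality
in~(\ref{e:schwarz}) then gives
\begin{equation}
\frac1{|\langle b|a\rangle|}\ge\sum_j|w_j|=1+2\sigma\ge\frac d{d-2} .
\end{equation}
For two spin-$1/2$ particles, the postselection in such a paradox
succeeds with probability at most $1/4$. By Theorem~\ref{t:main},
noncommuting measurements allow every probability strictly between zero
and one.

Degenerate selections behave differently from pure ones. In finite
dimension there is never a paradox if
$\operatorname{rank}E+\operatorname{rank}F\ge d$, since this
contradicts~(\ref{e:dim}). That covers, for instance, selection by the
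eigenspaces of two Pauli observables on any number of spins. The
exception in dimension three, on the other hand, does not survive the
addition of a spectator. Adjoin a maximally mixed spin~$1/2$ that is
ignored in the postselection. Distinct nonorthogonal states $a$ and $b$
then give $E=P_a\otimes I$ and $F=P_b\otimes I$, with $d=6$ and $k=2$.
This selection is paradoxical however close the two states are.

\section{Conclusion}

Whether all certainties of the ABL rule can be read as true values
depends only on the relative position of the supports of the
preselection and the postselection. In finite dimension the reading is
free of contradiction in exactly three situations: the supports share a
ray, they span the whole space, or they are two rays of a
three-dimensional space with transition probability above $1/9$.
Theorem~\ref{t:main} extends this to infinite dimension, and
Theorem~\ref{t:product} says when the rule is also correct for all
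compound propositions.

For pure states in dimension four or more, no interpretation that
respects the logic of compatible propositions can hold true at $t$ both
everything implied by the initial state and everything implied by a
different, nonorthogonal final state. The contradiction needs only
finitely many ABL certainties. The proof gives no explicit bound on
their number, and the smallest number needed for a given overlap remains
to be found.

\end{document}
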